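\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\title{Linear Programs Cannot Reach Factor Two for\\ Cograph Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{cograph} is a graph without an induced path on four vertices. In
\textsc{Cograph Vertex Deletion} we are given a graph with vertex weights and look for a
lightest vertex set whose removal leaves a cograph. On split graphs this is exactly
\textsc{Feedback Vertex Set} in bipartite tournaments. That problem, like
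\textsc{Vertex Cover} and \textsc{Cluster Vertex Deletion}, can be approximated within
$2+\varepsilon$ by linear programs of polynomial size. We prove unconditionally that
\textsc{Cograph Vertex Deletion} cannot. On an explicit family of graphs, every linear
program that achieves a constant ratio below $6305/2916>2.16$ has superpolynomial size.
The bound holds for every hereditary target class that contains all disjoint unions of
bicliques and excludes the $1$-subdivision of some biclique. This includes
distance-hereditary graphs, permutation graphs and circle graphs. We complement it with
$2$-approximation algorithms for deletion to two subclasses of cographs, the threshold
graphs and the star forests. Both factors match the hardness of \textsc{Vertex Cover}.
\end{abstract}

\section{Introduction}

A graph class $\Pi$ is \emph{hereditary} if it is closed under deleting vertices. In
\textsc{$\Pi$-Vertex Deletion} the input is a graph $G$ with nonnegative vertex weights,
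and we want a set $X$ of minimum weight with $G-X\in\Pi$. The basic example is
\textsc{Vertex Cover}, where $\Pi$ consists of the edgeless graphs. Its standard linear
program gives a $2$-approximation. No smaller constant is achievable under the Unique
Games Conjecture~\cite{KR}, and NP-hardness of every smaller constant was recently
announced~\cite{OAI}. No linear program of polynomial size achieves a smaller constant
either~\cite{BFPS}.

Several problems with a richer target class have turned out to behave like
\textsc{Vertex Cover}. Kumar and Lokshtanov~\cite{KL} solved \textsc{Feedback Vertex Set}
in bipartite tournaments in time $O(1.6181^k+n^{O(1)})$. They observed that the target
structure is rigid: once it is roughly known, distant vertices interact only through
pairwise conflicts. They suggested that the same should be possible for other rigid
targets, and named cluster graphs, cographs and acyclic multipartite tournaments.
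Exponential running times are no longer a sensitive test of this idea, because the newly
announced subexponential algorithms for $3$-SAT carry over to \textsc{Vertex Cover} and
\textsc{Hitting Set} alike~\cite{KPSXZ}. The approximation ratio remains one.

So far the evidence from approximation has been in favour. Factor $2$ is known for
\textsc{Feedback Vertex Set} in bipartite tournaments~\cite{vZ} and in
tournaments~\cite{LMMPPS,DetFVST}. Aprile, Drescher, Fiorini and Huynh~\cite{ADFH}
obtained factor $2$ for \textsc{Cluster Vertex Deletion}. They also showed that a
constant number of Sherali--Adams rounds brings its integrality gap down to
$2+\varepsilon$.

Cographs are the natural next case, and they contain the problem of~\cite{KL}. Given a
bipartite tournament with sides $A$ and $B$, turn $A$ into a clique and join $a\in A$ to
$b\in B$ when the arc goes from $a$ to $b$. The directed $4$-cycles then become the
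induced four-vertex paths. \textsc{Cograph Vertex Deletion} has a trivial
$4$-approximation. Jansen and Verhaegh~\cite{JV} bounded the gap of its standard linear
program by $2.5$ when all obstructions pass through one undeletable vertex. We know of no
lower bound for arbitrary linear programs beyond the factor $2$ inherited from
\textsc{Vertex Cover}.

Our main result (Theorem~\ref{thm:main}) is that the pattern stops here. No linear
program of polynomial size approximates \textsc{Cograph Vertex Deletion} within $2.16$,
whatever auxiliary variables it uses. The same holds for many other target classes
(Corollary~\ref{cor:classes}). The obstacle is that the class contains many large
bicliques side by side. For two subclasses of cographs that do not, we obtain factor $2$.
These are the threshold graphs, whose structure is deep but linear
(Theorem~\ref{thm:threshold}), and the star forests, whose structure is wide but sparse
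(Theorem~\ref{thm:star}).

We do not settle the approximability of \textsc{Cograph Vertex Deletion}. Our lower bound
concerns linear programs only. It is not an NP-hardness result, and a $2$-approximation
by semidefinite programming or by other means remains possible.

\smallskip\noindent
\textbf{Methods.}
The vertices of our graphs are conjunctions of five literals, and two conjunctions are
adjacent when they contradict each other. Thus every variable gives a biclique, and every
vertex lies in five of these bicliques. A solution can keep one side of a biclique, or
both sides. A surviving vertex can essentially tolerate only one biclique of the second
kind. This turns the deletion problem into a constraint satisfaction problem over three
values. On a sparse random instance it looks locally as if a $5/9$ fraction of the
vertices could survive, while in truth only about $(4/9)^4$ can.

This encoding and its local solution are the new ingredients. The passage from local
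solutions to all linear programs uses known ideas. Noisy propagation on instances of
large girth goes back to de la Vega and Kenyon-Mathieu~\cite{dVKM}; see
also~\cite{KTW,GT}. The repair of approximate consistency follows Raghavendra and
Steurer~\cite{RS}. The planting argument is that of Chan, Lee, Raghavendra and
Steurer~\cite{CLRS}, extended to larger alphabets in~\cite{LRS}. We prove the versions we
need.

For threshold graphs we guess one vertex and then round in the manner of Lov\'asz for
partite hypergraphs~\cite{Lov}. For star forests we use the local ratio
method~\cite{BE} with a new weight function. Weights that depend on degrees go back to
the $2$-approximations for undirected \textsc{Feedback Vertex Set}~\cite{BBF,BG}, and we
merge twins as in~\cite{ADFH}.

\smallskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:pre} fixes the model of linear programs. Section~\ref{sec:graph}
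introduces conflict graphs and relates their solutions to assignments.
Section~\ref{sec:pseudo} constructs the hard instances, and Section~\ref{sec:lp} proves
the lower bound. Section~\ref{sec:alg} contains the two algorithms. Graph notation is
collected in the appendix.

\section{Preliminaries}\label{sec:pre}

Fix a hereditary class $\Pi$ and a graph $G$. A \emph{solution} is a set
$X\subseteq V(G)$ with $G-X\in\Pi$. For a weight function
$w\colon V(G)\to\mathbb{Q}_{\ge0}$, let $\OPT(w)$ be the least weight of a solution. We
use the standard model of~\cite{CLRS,BFPS,ADFH}. In it the constraints may depend
arbitrarily on the graph, and the weights enter through the objective function.

\begin{definition}[LP relaxation]
An \emph{LP relaxation of size $R$} for $G$ consists of a system $Ay\ge b$ of $R$ linear
inequalities in any number of variables, a feasible point $y^X$ for every solution $X$,
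and an affine function $\phi_w$ for every weight function $w$, such that
$\phi_w(y^X)=w(X)$ always holds. Put $\LP(w)=\inf\{\phi_w(y): Ay\ge b\}$. The relaxation
has \emph{gap at most $\rho$} if $\OPT(w)\le\rho\cdot\LP(w)$ for every $w$.
\end{definition}

\noindent
\textbf{Preliminary Results.}
We use four classical facts.
\begin{itemize}
\item \emph{Farkas' lemma.} An affine function that is nonnegative on a nonempty
polyhedron $Ay\ge b$ is a nonnegative combination of the constant $1$ and the functions
$A_iy-b_i$.
\item \emph{Hoeffding's inequality.} The average of $M$ independent $0/1$ variables
exceeds its mean by more than $t$ with probability at most $e^{-2t^2M}$.
\item \emph{Pinsker's inequality.} Two distributions with relative entropy at most
$\gamma^2/2$ have $\ell_1$-distance at most $\gamma$. Entropies are taken with natural
logarithms.
\item \emph{The K\H{o}v\'ari--S\'os--Tur\'an theorem}~\cite{KST}. For all $s$ and
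$\delta>0$ and all sufficiently large $N$, every subset of $[N]^2$ with at least
$\delta N^2$ elements contains a product $A\times B$ with $|A|=|B|=s$.
\end{itemize}

\section{Conflict Graphs}\label{sec:graph}

Let $U$ be a finite set of variables. A \emph{literal} is a pair $(i,\sigma)$ with
$i\in U$ and $\sigma\in\{+,-\}$, and its \emph{opposite} is $(i,-\sigma)$. A \emph{term}
is a set of five literals on five distinct variables.

\begin{definition}[conflict graph]
The \emph{conflict graph} $G(U)$ has all terms over $U$ as its vertices. Two terms are
adjacent if one contains the opposite of a literal of the other. We write $G_n$ for
$G([n])$. This graph has $32\binom n5$ vertices.
\end{definition}

\begin{definition}[assignment, formula]
Let $\Sigma=\{+,-,*\}$. An \emph{assignment} is a vector $x\in\Sigma^U$. A literal
$(i,\sigma)$ is \emph{true} if $x_i=\sigma$, \emph{false} if $x_i=-\sigma$, and
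\emph{starred} if $x_i=*$. The assignment \emph{accepts} a term if the term has no false
literal and at most one starred literal. A \emph{formula} $\Phi$ is a nonempty list of
terms, and $\Phi(x)$ is the fraction of them that $x$ accepts.
\end{definition}

\begin{lemma}\label{lem:complete}
The terms accepted by an assignment induce a bicluster graph in $G(U)$.
\end{lemma}
\begin{proof}
Suppose that two accepted terms contain opposite literals on a variable $i$. Then
$x_i=*$, so $i$ is the only starred variable of either term. Hence accepted terms without
a starred literal are isolated, and terms with different starred variables are
nonadjacent. Two accepted terms with the same starred variable are adjacent exactly when
they give it different signs.
\end{proof}

The converse holds approximately once every variable is replaced by many copies.

\begin{definition}[blow-up]
Let $\Phi$ be a formula over $U$. Choose a term $C$ of $\Phi$ uniformly at random, and
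replace each of its five variables $i$ by $(i,a_i)$, where the $a_i\in[N]$ are
independent and uniform. Keep the signs. The \emph{$N$-blow-up} of $\Phi$ is the
distribution of the resulting term, viewed as a weight function on $G(U\times[N])$.
\end{definition}

Let $S_s$ be the $1$-subdivision of $K_{s,s}$.

\begin{lemma}\label{lem:sound}
For all $s$ and $\varepsilon>0$ there is an $N$ with the following property. If $w$ is
the $N$-blow-up of a formula $\Phi$, and a set $K$ of terms contains no induced $S_s$,
then $w(K)\le\max_x\Phi(x)+\varepsilon$.
\end{lemma}
\begin{proof}
Put $h=5(s^2+2s)$, and let $T$ be a random term drawn from $w$. Call a literal $\ell$
over $U\times[N]$ \emph{rich} if the following holds. For every set $F$ of at most $h$
variables other than that of $\ell$, some term of $K$ contains $\ell$ and uses no
variable of $F$.

Suppose that $\ell$ is not rich, as witnessed by $F$. Conditioned on $\ell\in T$, any
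other fixed variable occurs in $T$ with probability at most $1/N$. Therefore
$\Pr[T\in K,\ \ell\in T]\le(h/N)\Pr[\ell\in T]$. Summing over $\ell$, the terms of $K$
with a literal that is not rich have total weight at most $5h/N$. For large $N$ this is
at most $\varepsilon/2$.

Define an assignment $y$ to $U\times[N]$. A variable gets the value $*$ if both of its
literals are rich, the value $+$ if only the positive one is rich, and the value $-$
otherwise. No rich literal is false under $y$.

\begin{claim}\label{cl:two}
For large $N$, the terms of $K$ with at least two starred literals have total weight at
most $\varepsilon/2$.
\end{claim}
\begin{proof}
Assume not, and put $\delta=\varepsilon/20$. A term has ten pairs of variables. So there
are a term $C$ of $\Phi$ and variables $i,j$ of $C$ such that more than $\delta N^5$ of
the copies of $C$ are \emph{good}. Here good means that the copy lies in $K$ and that its
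copies of $i$ and $j$ are both starred. Call $(a,b)\in[N]^2$ \emph{dense} if more than
$\delta N^3/2$ good copies use $(i,a)$ and $(j,b)$. At least $\delta N^2/2$ pairs are
dense. Hence there are $A,B\subseteq[N]$ of size $s$ such that all pairs in $A\times B$
are dense.

For each $(a,b)\in A\times B$ in turn, choose a good copy $T_{ab}$ that uses $(i,a)$ and
$(j,b)$ and whose other three variables have not been used before. The last condition
excludes at most $3s^2N^2<\delta N^3/2$ copies, so the choice is possible. All the
$T_{ab}$ carry the signs of $C$, and so they are pairwise nonadjacent.

Next go through the $2s$ variables $(i,a)$ with $a\in A$ and $(j,b)$ with $b\in B$. Each
is starred, so its literal with the sign opposite to that in $C$ is rich. Choose a term
of $K$ that contains this literal and no other variable used so far. This is possible
because at most $h$ variables are ever used. Among all chosen terms, the one chosen for
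$(i,a)$ is adjacent exactly to the $T_{ab}$ with $b\in B$, and symmetrically for $(j,b)$.
The chosen terms thus induce $S_s$, a contradiction.
\end{proof}

Every remaining term of $K$ is accepted by $y$. Choose one copy of each variable of $U$
independently and uniformly, and let $x\in\Sigma^U$ record the values of $y$ on these
copies. Then $\Pr[y\text{ accepts }T]=\E\,\Phi(x)\le\max_x\Phi(x)$. Adding the three
bounds proves the lemma.
\end{proof}

\section{Pseudo-densities}\label{sec:pseudo}

The \emph{incidence graph} of a list of terms joins each term to its five variables. The
\emph{girth} of a formula is the girth of its incidence graph.

\begin{lemma}\label{lem:random}
For all $\varepsilon>0$ and $g$ there is a formula $\Phi$ of girth greater than $g$ with
$\max_x\Phi(x)\le(4/9)^4+\varepsilon$.
\end{lemma}
\begin{proof}
Take $m$ variables and $M=\lceil4m/\varepsilon^2\rceil$ five-tuples of literals, with all
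$5M$ literals independent and uniform. A tuple is accepted if no entry is false and at
most one entry is starred. Fix an assignment. A random literal is true and false with the
same probability $a$, and it is starred with probability $1-2a$. So a tuple is accepted
with probability
\[
a^5+5(1-2a)a^4=a^4(5-9a)\le(4/9)^4,
\]
the maximum being attained at $a=4/9$. By Hoeffding's inequality, the probability that
some assignment accepts more than a $(4/9)^4+\varepsilon/2$ fraction of the tuples is at
most $3^me^{-2m}=o(1)$.

The expected number of cycles of length $2j$ in the incidence multigraph is at most
$(25M/m)^j$, which is bounded independently of $m$. The case $j=1$ covers the tuples that
repeat a variable. Thus, with probability at least $1/2$, deleting $O(1)$ tuples destroys
all cycles of length at most $\max(g,2)$. This changes all fractions by $o(1)$, so a large
$m$ gives the desired formula.
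\end{proof}

From now on, the expectation of a function on $\Sigma^m$ is taken under the uniform
distribution, and $x_A$ is the restriction of $x$ to $A$.

\begin{definition}[$d$-pseudo-density]
A function $D\colon\Sigma^m\to\mathbb{R}$ is a \emph{$d$-pseudo-density} if $\E D=1$ and
$\E[D\mid x_A]\ge0$ everywhere for every $A\subseteq[m]$ with $|A|\le d$.
\end{definition}

\begin{lemma}\label{lem:pseudo}
For all $\varepsilon\in(0,1)$ and $d\ge5$ there is a $g$ such that every formula $\Phi$
of girth greater than $g$ has a $d$-pseudo-density $D$ with
$\E[D\Phi]\ge5/9-3\varepsilon$.
\end{lemma}
\begin{proof}
Let $[m]$ be the set of variables. For a term $C$, define a distribution $\nu_C$ on
assignments to its five variables. With probability $4/9$ all five literals are false.
With probability $5/9$ one uniformly chosen literal is starred and the other four are
true. Then $C$ is accepted with probability $5/9$. Every variable has the marginal
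\[
\pi(+)=\pi(-)=4/9,\qquad\pi(*)=1/9,
\]
whatever the signs in $C$ are.

For a set $F$ of terms whose incidence graph is a forest, put
\[
\mu^F(x)=\prod_{i\in[m]}\pi(x_i)\cdot
\prod_{C\in F}\frac{\nu_C(x_C)}{\prod_{i\in C}\pi(x_i)},
\]
where we identify $C$ with its set of variables. For $B\subseteq[m]$, let $F[B]$ be the
set of terms that lie on a path of this forest between two variables of $B$.

\begin{claim}\label{cl:forest}
The function $\mu^F$ is a probability distribution, and it has the same marginal on $B$
as $\mu^{F[B]}$.
\end{claim}
\begin{proof}
Suppose that some tree of the forest has a term outside $F[B]$. Root this tree at a
variable, chosen from $B$ if possible, and let $C$ be a deepest term outside $F[B]$. No
variable of $B$ lies below $C$, since otherwise $C$ would be on its path to the root.
Hence no term below $C$ is in $F[B]$, and by the choice of $C$ there is no term below $C$
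at all. So four variables of $C$ lie neither in $B$ nor in another term of $F$. As the
marginals of $\nu_C$ equal $\pi$, summing out these four variables gives the same result
for $\mu^F$ and for $\mu^{F\setminus\{C\}}$. Repeat until only $F[B]$ is left. The case
$B=\emptyset$ shows that the total mass is $1$.
\end{proof}

Choose $\ell\ge1$ such that $\eta=d^2(1-\varepsilon)^\ell$ satisfies
$12^d\eta\le\varepsilon$, and put $g=2d^2\ell$. For $|A|\le d$, let $H_A$ be the set of
terms of $\Phi$ on those paths between two variables of $A$ that have at most $\ell$
terms. By the girth condition each pair of variables has at most one such path. So
$|H_A|\le d^2\ell$, and the incidence graph of $H_A$ is a forest. Let $Z$ contain each
term of $\Phi$ independently with probability $1-\varepsilon$. Let $\mu_A$ be the marginal
on $A$ of $\mu^{H_A\cap Z}$, averaged over $Z$, and let $h_A=3^{|A|}\mu_A$ be its density.

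Let $B\subseteq A$. The sets $(H_A\cap Z)[B]$ and $(H_B\cap Z)[B]$ coincide unless $Z$
contains a path of $H_A$ that joins two variables of $B$ and has more than $\ell$ terms.
This event has probability at most $\eta$. Claim~\ref{cl:forest} therefore gives,
pointwise,
\begin{equation}\label{eq:consistent}
\bigl|\E[h_A\mid x_B]-h_B\bigr|\le3^d\eta .
\end{equation}

We now make these densities exactly consistent. For a function $h$ on $\Sigma^B$ put
\[
P_Bh=\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}\,\E[h\mid x_{B'}],
\qquad\text{and let}\qquad D_0=\sum_{|B|\le d}P_Bh_B .
\]
Averaging $P_Bh$ over any one variable of $B$ gives zero. Hence $\E D_0=1$, and
$\E[D_0\mid x_A]=\sum_{B\subseteq A}P_Bh_B$ for $|A|\le d$. On the other hand, M\"obius
inversion gives $h_A=\sum_{B\subseteq A}P_B\,\E[h_A\mid x_B]$. Comparing the two sums by
means of~\eqref{eq:consistent}, we get
\[
\bigl|\E[D_0\mid x_A]-h_A\bigr|\le2^d\cdot2^d\cdot3^d\eta\le\varepsilon .
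\]
Since $h_A\ge0$, the function $D=(1-\varepsilon)D_0+\varepsilon$ is a $d$-pseudo-density.

Finally, let $A$ be the set of variables of a term $C$ of $\Phi$. Then $H_A=\{C\}$, so
$\mu_A$ accepts $C$ with probability at least $\frac59(1-\varepsilon)$. Averaging over $C$
yields
$\E[D\Phi]\ge(1-\varepsilon)\bigl(\frac59(1-\varepsilon)-\varepsilon\bigr)
\ge\frac59-3\varepsilon$.
\end{proof}

\section{LP Relaxations of Vertex Deletion Problems}\label{sec:lp}

For $f\colon\Sigma^m\to\mathbb{R}$ and an injection $S\colon[m]\to[n]$, define
$f_S\colon\Sigma^n\to\mathbb{R}$ by $f_S(x)=f(x_{S(1)},\dots,x_{S(m)})$. We also write $S$
for the image of the injection. The next lemma is a qualitative form of the argument
of~\cite{CLRS,LRS}.

\begin{lemma}\label{lem:plant}
Let $f\colon\Sigma^m\to[0,1]$, and let $D$ be a $d$-pseudo-density with $\E[Df]<0$. If
$n$ is sufficiently large, then there is no family of at most $n^d$ nonnegative functions
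on $\Sigma^n$ such that every $f_S$ is a nonnegative combination of them.
\end{lemma}
\begin{proof}
Put $\delta=-\E[Df]$, $\Lambda=\max|D|$ and $\gamma=\delta/(2\Lambda)$. Assume that
$q_1,q_2,\dots$ is such a family. Discard the zero functions and scale the others so that
$\E q_i=1$. Call $q_i$ \emph{flat} if $\max q_i\le n^{d+1}$.

\begin{claim}\label{cl:junta}
For every flat $q_i$ there is a set $J_i$ of $O(\ln n)$ variables such that
$\E[D_Sq_i]\ge-\delta/2$ whenever $|S\cap J_i|\le d$. The implied constant depends only
on $m$, $d$ and $\gamma$.
\end{claim}
\begin{proof}
Let $Y\in\Sigma^n$ be random with density $q_i$. For $J\subseteq[n]$ put
$\Delta(J)=|J|\ln3-H(Y_J)$, where $H$ is entropy. The function $\Delta$ is monotone, and
flatness gives $\Delta([n])\le(d+1)\ln n$. Start with $J=\emptyset$. As long as some set
of at most $m$ further variables increases $\Delta$ by more than $\gamma^2/2$, add it to
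$J$. The final set $J_i=J$ has at most $2m(d+1)\gamma^{-2}\ln n$ elements.

Given $S$, put $A=S\setminus J$ and $B=S\cap J$. Let $Y'$ be obtained from $Y_S$ by
resampling the coordinates in $A$ uniformly. The relative entropy of $Y_S$ with respect
to $Y'$ is
\[
|A|\ln3-H(Y_A\mid Y_B)\le|A|\ln3-H(Y_A\mid Y_J)=\Delta(J\cup A)-\Delta(J)\le\gamma^2/2 .
\]
If $|B|\le d$, then $\E\,D(Y')\ge0$ because $D$ is a $d$-pseudo-density. By Pinsker's
inequality, $\E[D_Sq_i]=\E\,D(Y_S)\ge-\Lambda\gamma=-\delta/2$.
\end{proof}

A uniformly random injection $S$ has $|S\cap J_i|>d$ with probability at most
$\binom m{d+1}(|J_i|/n)^{d+1}=o(n^{-d})$. So we can fix an $S$ with $|S\cap J_i|\le d$
for all flat $q_i$. Write $f_S=\sum_i\lambda_iq_i$ with $\lambda_i\ge0$. Since
$f_S\le1$, we have $\sum_i\lambda_i\le1$ and $\lambda_i\le1/\max q_i$. In particular, the
coefficients of the functions that are not flat add up to at most $1/n$. Therefore
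\[
-\delta=\E[D_Sf_S]=\sum_i\lambda_i\,\E[D_Sq_i]\ge-\delta/2-\Lambda/n,
\]
which is false for large $n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Pi$ be a hereditary class that contains all bicluster graphs and does not contain
$S_s$ for some $s$. Let
\[
1\le\rho<\frac{1-(4/9)^4}{4/9}=\frac{6305}{2916}=2.1622\ldots
\]
Then for every integer $r$ and all sufficiently large $n$, every LP relaxation of
\textsc{$\Pi$-Vertex Deletion} on $G_n$ with gap at most $\rho$ has size greater than
$n^r$.
\end{theorem}
\begin{proof}
Choose $\varepsilon>0$ so small that $\theta=1-(4/9)^4-2\varepsilon$ satisfies
$\theta/\rho>4/9+3\varepsilon$, and put $d=\max(5,r+1)$. Lemmas~\ref{lem:random}
and~\ref{lem:pseudo} give a formula $\Phi$ on $m$ variables and a $d$-pseudo-density $D$
with
\[
\max_x\Phi(x)\le(4/9)^4+\varepsilon,\qquad\E[D\Phi]\ge5/9-3\varepsilon .
\]
The function $f=1-\Phi-\theta/\rho$ takes values in $[0,1]$ and has $\E[Df]<0$. Let $N$
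be given by Lemma~\ref{lem:sound}. None of these objects depends on $n$.

Assume that $Ay\ge b$ is an LP relaxation for $G_n$ of size at most $n^r$ and gap at most
$\rho$. Put $n'=\lfloor n/N\rfloor$ and identify $[n']\times[N]$ with a subset of $[n]$.
Extend each $x\in\Sigma^{n'}$ to $[n]$ by giving the value $x_i$ to all copies of $i$ and
the value $+$ to the leftover variables. Let $X(x)$ be the set of terms that this
extension does not accept. By Lemma~\ref{lem:complete}, $X(x)$ is a solution. Hence the
functions
\[
q_0(x)=1,\qquad q_i(x)=A_iy^{X(x)}-b_i
\]
are nonnegative on $\Sigma^{n'}$. For large $n$ their number is at most
$n^r+1\le(n')^d$.

Let $S\colon[m]\to[n']$ be an injection. Rename the variables of $\Phi$ according to $S$,
and let $w$ be the $N$-blow-up of the result, extended by zero to all of $G_n$. Then
$w(X(x))=1-\Phi_S(x)$. Since $\Pi$ is hereditary, no graph of $\Pi$ has an induced $S_s$.
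So Lemma~\ref{lem:sound} gives $\OPT(w)\ge\theta$, and thus $\LP(w)\ge\theta/\rho$. Apply
Farkas' lemma to $\phi_w-\theta/\rho$ and evaluate at the points $y^{X(x)}$. This
expresses $f_S=1-\Phi_S-\theta/\rho$ as a nonnegative combination of the $q_i$. As $S$ was
arbitrary, we have a contradiction to Lemma~\ref{lem:plant}.
\end{proof}

\begin{corollary}\label{cor:classes}
No family of LP relaxations of polynomial size has gap at most $2.16$ for vertex deletion
to bicluster graphs, cographs, distance-hereditary graphs, permutation graphs or circle
graphs. In particular, no constant number of Sherali--Adams rounds achieves this gap for
\textsc{Cograph Vertex Deletion}.
\end{corollary}
\begin{proof}
All five classes contain the bicluster graphs. The first four exclude $S_2$, which is the
cycle of length $8$. Circle graphs are intersection graphs of curves in the plane, so they
exclude the $1$-subdivision $S_3$ of the nonplanar graph $K_{3,3}$. Finally, $G_n$ has
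$O(n^5)$ vertices, and a constant number of rounds applied to the standard linear program
gives an LP relaxation of polynomial size.
\end{proof}

\section{Threshold Graphs and Star Forests}\label{sec:alg}

Both classes in this section consist of cographs, and neither contains all bicluster
graphs. Both deletion problems are at least as hard to approximate as
\textsc{Vertex Cover}. For threshold graphs, add a disjoint edge whose ends are too heavy
to delete. For star forests, attach a leaf that is too heavy to delete to every vertex. In
either case the solutions avoiding the new vertices are exactly the vertex covers of the
original graph.

\begin{theorem}\label{thm:threshold}
Weighted vertex deletion to threshold graphs has a deterministic polynomial-time
$2$-approximation.
\end{theorem}
\begin{proof}
Partition a nonempty threshold graph into a clique $Q$ and an independent set $I$, with
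$Q$ as large as possible. The neighborhoods in $I$ of the vertices of $Q$ are nested. Let
$c\in Q$ have the smallest one. A neighbor of $c$ in $I$ could be moved to $Q$, so there
is none, and $Q=N[c]$.

We try every vertex of the input graph $G$ as $c$ and return the best result. Put
$A=N[c]$ and $B=V(G)\setminus A$. An \emph{obstruction} is one of the following:
\begin{itemize}
\item a nonadjacent pair in $A$, or an adjacent pair in $B$;
\item four vertices $a,a'\in A$ and $b,b'\in B$ such that $ab,a'b'$ are edges and
$ab',a'b$ are not.
\end{itemize}
Deleting a set that meets all obstructions leaves a split graph without an induced
four-vertex path, that is, a threshold graph. For the right choice of $c$, an optimal
solution meets all obstructions.

Solve the linear program that minimizes $\sum_vw(v)x_v$ subject to $x\ge0$ and
$x(O)\ge1$ for all obstructions $O$. Choose $t\in(0,1/2)$ uniformly. Delete $a\in A$ if
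$x_a\ge t$, and delete $b\in B$ if $x_b\ge1/2-t$. An obstruction of size two has a vertex
with $x_v\ge1/2$, and this vertex is deleted. An obstruction of size four that survived
would have $x(O)<2t+2(1/2-t)=1$. So the result is always a solution. Each $v$ is deleted
with probability at most $2x_v$. Only $O(|V(G)|)$ different sets arise, and we take the
lightest.
\end{proof}

For star forests we construct a weight function under which every inclusion-minimal
solution is a $2$-approximation.

\begin{definition}[neighborhood weights]
Let $G$ be a graph in which no two leaves have a common neighbor. The \emph{core} $H$ is
the subgraph induced by the vertices of degree at least $2$. For $u\in V(H)$, put
$\beta_u=1$ if $u$ is adjacent to a leaf of $G$, and $\beta_u=\deg(u)/(\deg(u)-1)$
otherwise. Define
\[
\omega(v)=\sum_{u\in N(v)\cap V(H)}\beta_u\quad\text{for }v\in V(G),
\qquad\quad\beta=\sum_{u\in V(H)}\beta_u .
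\]
\end{definition}

\begin{lemma}\label{lem:maximal}
If $K$ is an inclusion-maximal set inducing a star forest, then $\omega(K)\ge\beta$.
\end{lemma}
\begin{proof}
We have $\omega(K)-\beta=\sum_{u\in V(H)}\beta_u(|N(u)\cap K|-1)$. Let $I$ be the set of
core vertices without a neighbor in $K$. These give the only negative summands, and each
of them is at least $-2$.

Let $u\in I$. By maximality $u\in K$. Moreover $u$ is not adjacent to a leaf, since that
leaf could be added to $K$. So $u$ has at least two neighbors, and all of them lie in
$V(H)\setminus K$. Every $v\in V(H)\setminus K$ has a neighbor in $K$ that is not isolated
in $G[K]$, because otherwise $v$ could be added as the center of a star. The summand of
$v$ is therefore at least $|N(v)\cap I|$. These summands add up to at least $2|I|$.
\end{proof}

\begin{lemma}\label{lem:any}
If $L$ induces a star forest, then $\omega(L)-\omega(V(G)\setminus L)\le\beta$.
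\end{lemma}
\begin{proof}
Put $\sigma(v)=1$ for $v\in L$ and $\sigma(v)=-1$ otherwise. For $u\in V(H)$ define
\[
e_u=\begin{cases}
\sigma(p)&\text{if $u$ is adjacent to a leaf $p$,}\\[2pt]
\dfrac{\sigma(N(u))-1}{\deg(u)-1}&\text{otherwise.}
\end{cases}
\]
In both cases $e_u\le1$ and $\beta_u(\sigma(N(u))-1)=\sigma(N_H(u))-1+e_u$. Summing over
the core gives
\begin{align*}
\omega(L)-\omega(V(G)\setminus L)-\beta
&=\sum_{uv\in E(H)}(\sigma(u)+\sigma(v))-\sum_{u\in V(H)}(1-e_u)\\
&\le2\,|E(H[L\cap V(H)])|-\sum_{u\in V(H)}(1-e_u).
\end{align*}
Every edge of $H$ inside $L$ has an end $u$ of degree one in $G[L]$, and different edges
give different such ends. The only neighbor of this $u$ in $L$ is a core vertex, so
$e_u=-1$ in both cases of the definition. Hence the last expression is at most $0$.
\end{proof}

\begin{theorem}\label{thm:star}
Weighted vertex deletion to star forests has a deterministic polynomial-time
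$2$-approximation. In particular, so has \textsc{Cograph Vertex Deletion} on graphs of
girth at least five.
\end{theorem}
\begin{proof}
We give a recursive algorithm that returns an inclusion-minimal solution of weight at most
$2\OPT(w)$. It applies the first rule that fits.
\begin{enumerate}
\item If $G$ is a star forest, return $\emptyset$.
\item If $w(v)=0$ for some $v$, recurse on $G-v$. Add $v$ to the result only if the
result is not yet a solution for $G$.
\item If two leaves $p,p'$ have a common neighbor, delete $p'$, add its weight to that of
$p$, and recurse. Add $p'$ to the result exactly when the result contains $p$.
\item Otherwise take the neighborhood weights $\omega$ and the largest $\lambda$ with
$w-\lambda\omega\ge0$, and recurse with the weights $w-\lambda\omega$.
\end{enumerate}
Rule~2 preserves minimality and the ratio. For Rule~3, note that a set that induces a star
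forest and contains one of $p,p'$ still induces a star forest after adding the other. So
the minimal solutions of the two instances correspond to each other and have equal
weights.

In Rule~4 the core is nonempty, so $\omega\ne0$. Let $X$ be the minimal solution returned,
and let $X^*$ be optimal for $w$. Lemmas~\ref{lem:maximal} and~\ref{lem:any} give
\[
\omega(X)\le\omega(V(G))-\beta\le2\,\omega(X^*).
\]
By induction $(w-\lambda\omega)(X)\le2(w-\lambda\omega)(X^*)$, and therefore
$w(X)\le2w(X^*)$. Rule~4 creates a vertex of weight zero, which the next call removes.
Hence there are at most $2|V(G)|+1$ calls.

For the last statement, observe that the cographs of girth at least five are exactly the
star forests.
\end{proof}

\section*{Appendix}

\noindent\textbf{Graph Notation.}
Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. The subgraph of $G$ induced by $K$
is $G[K]$, and $G-X$ stands for $G[V(G)\setminus X]$. We write $N(v)$ for the neighborhood
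of $v$ in $G$, $N[v]$ for $N(v)\cup\{v\}$, and $\deg(v)$ for $|N(v)|$. A subscript
indicates a different graph. A \emph{leaf} is a vertex of degree one. For a function $w$
on vertices, $w(X)$ is its sum over $X$. The \emph{girth} of a graph is the length of a
shortest cycle. The \emph{$1$-subdivision} of a graph replaces every edge by a path with
two edges.

\smallskip\noindent\textbf{Graph Classes.}
A \emph{biclique} is a complete bipartite graph $K_{a,b}$. In a \emph{bicluster graph}
every component is a biclique or a single vertex. In a \emph{star forest} every component
is some $K_{1,b}$ or a single vertex. A \emph{split graph} is a graph whose vertices can
be partitioned into a clique and an independent set. A \emph{threshold graph} is a split
graph that is also a cograph.

\end{document}
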